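# A Short Proof of the Main Theorem on Noncommutative Symmetric Functions

Claude

*Autonomous unpublished manuscript*

## Introduction

Gelfand and Retakh [GR1], [GR2] attached to noncommuting roots $x_1,\dots,x_n$ of an equation of degree $n$ certain conjugates $y_1,\dots,y_n$ of these roots. By their Vieta theorem the coefficients of the equation are, up to sign,

$$\Lambda_k=\sum_{j_1<\dots<j_k}y_{j_k}\cdots y_{j_1}.$$

This realizes the formal symmetric functions of [GKLLRT] as rational functions symmetric in $x_1,\dots,x_n$.

The Main Theorem of [GR2, III.3.5] is the converse: *a polynomial in $y_1,\dots,y_n$ which is symmetric in $x_1,\dots,x_n$ is a polynomial in $\Lambda_1,\dots,\Lambda_n$.* It was announced in [GR1], and in [GR2] it appears as Conjecture 3.3.6, with the case $n=2$ reported as proved. Wilson proved it in general in a paper of twenty-two pages [Wi]. The later accounts [GGRW, Theorem 6.6.1] and [DL, Example 2.6] refer to that proof, and I know of no other. An analogue for the quadratic algebras $Q_n$ was deduced in [GRW] from a basis theorem of Poincaré–Birkhoff–Witt type.

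The difficulty is that permutations of the $x_j$ act on the $y_j$ by rational transformations, so one cannot compare coefficients. We remove it by a change of variables. For each $i$ there are elements $g,d$ for which the transposition of $x_i$ and $x_{i+1}$ becomes

$$(y_i,\;y_{i+1})=(gd,\;dg+d)\ \longmapsto\ (gd+d,\;dg).$$

Together with the remaining $y_j$, these elements generate a free algebra. Symmetry is thus an identity between polynomials. Comparing the coefficients of one monomial on its two sides gives all that is needed for the classical induction on the leading term. The proof works over any field, and the only result it quotes is the universal property of the free skew-field.

The simplification offered here is this substitution and this comparison. The other ingredients are known. The relation behind the substitution is [GRW, Proposition 1.1.2], and the exchange of $gd$ and $dg$ is familiar from Darboux transformations. Proving freeness by power series goes back to Magnus, and the leading term induction to Waring and Gauss. I have not compared the intermediate steps with those of [Wi], and claim no priority for any individual statement.

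Chapter I proves the Bezout and Vieta theorems of [GR2], so that nothing from that paper is assumed. The argument there is not new: it is Wedderburn's method [We], developed in [LL] and applied to these theorems in [DL]. Chapter II proves the Main Theorem.

## I. Bezout and Vieta Theorems

### §1.1 Decompositions of a Vandermonde quasideterminant

**I.1.1. Definitions.** Let $D$ be a skew-field and $t$ a central variable. The value of $f(t)=\sum c_jt^j\in D[t]$ at $z\in D$ is $f(z)=\sum c_jz^j$.

For $x_1,\dots,x_n\in D$ let $W_k$ be the $k\times k$-matrix with columns $(x_j^{k-1},\dots,x_j,1)^T$, $j=1,\dots,k$. Put $V_0=1$ and, when $W_k$ is invertible,

$$V_k(t)=t^k-(x_1^k,\dots,x_k^k)\,W_k^{-1}\,(t^{k-1},\dots,t,1)^T.\tag{1.1}$$

By definition, $V_k(z)$ is the *Vandermonde quasideterminant* $V(x_1,\dots,x_k,z)$.

The sequence $x_1,\dots,x_n$ is *independent* if the elements $\delta_k=V_{k-1}(x_k)$, $k=1,\dots,n$, are defined and nonzero. Since $\delta_k$ is the Schur complement of $W_{k-1}$ in $W_k$, this means that $W_1,\dots,W_n$ are invertible. For such a sequence put

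$$y_k=\delta_kx_k\delta_k^{-1},$$

and define $\Lambda_1,\dots,\Lambda_n$ as in the Introduction, with $\Lambda_0=1$.

**I.1.2. Statements.** Let $x_1,\dots,x_n$ be independent.

**Theorem 1.1.1** (Vieta). *For $k\le n$ the polynomial $V_k(t)$ is the only monic polynomial of degree $k$ vanishing at $x_1,\dots,x_k$, and*

$$V_k(t)=(t-y_k)\cdots(t-y_1).\tag{1.2}$$

*In particular $V_n(z)=\sum_k(-1)^k\Lambda_kz^{n-k}$. If $x_1,\dots,x_n$ are roots of $z^n+a_1z^{n-1}+\dots+a_n$, then this polynomial is $V_n(z)$ and $a_k=(-1)^k\Lambda_k$.*

**Theorem 1.1.2** (Bezout). *If $x_1,\dots,x_{n-1},z$ is also independent, then the elements $z_k=V_{k-1}(z)\,z\,V_{k-1}(z)^{-1}$, $k=1,\dots,n$, are defined and*

$$V_n(z)=(z_n-y_n)\cdots(z_1-y_1).$$

**I.1.3. Proof of Theorems 1.1.1 and 1.1.2.** A monic polynomial of degree $k$ vanishes at $x_1,\dots,x_k$ exactly when the row $c$ of its lower coefficients satisfies $cW_k=-(x_1^k,\dots,x_k^k)$. The unique solution gives (1.1).

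The value of $(t-y_k)V_{k-1}(t)$ at $z$ is

$$V_{k-1}(z)\,z-y_kV_{k-1}(z).\tag{1.3}$$

It vanishes at $x_1,\dots,x_{k-1}$, and at $x_k$ it equals $\delta_kx_k-y_k\delta_k=0$. By uniqueness $V_k(t)=(t-y_k)V_{k-1}(t)$, and Theorem 1.1.1 follows.

Thus (1.3) equals $V_k(z)$. Hence $V_{n-1}(z)\ne0$ implies $V_k(z)\ne0$ for all $k<n$, and (1.3) becomes $V_k(z)=(z_k-y_k)V_{k-1}(z)$. This proves Theorem 1.1.2. $\square$

## II. Symmetric Polynomials

### §2.1 The Main Theorem

**II.1.1. The free skew-field.** From now on $K$ is any commutative field and $F$ is the free skew-field over $K$ generated by $x_1,\dots,x_n$. The group $S_n$ acts on $F$ by permuting the generators. We use the universal property of $F$ (see [C], or [GGRW, Theorem 1.1.5] for $K=\mathbb Q$):

*Every homomorphism from the free algebra $K\langle x_1,\dots,x_n\rangle$ to a skew-field $D$ extends to a homomorphism $\varphi:F_\varphi\to D$ on a subring $F_\varphi\subset F$, such that each element with nonzero image is invertible in $F_\varphi$.*

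Choose distinct $\lambda_1,\dots,\lambda_n$ in a commutative field $L\supset K$. Let $R=L\langle\!\langle e_1,\dots,e_n\rangle\!\rangle$ be the ring of noncommutative power series. It has a standard embedding in a skew-field. Take Laurent series in $T$ over the commutative field $L(e_{jp}:1\le j\le n,\ p\in\mathbb Z)$, with $Te_{jp}=e_{j,p+1}T$, and send $e_j$ to $e_{j0}T$. Distinct words go to distinct monomials.

Apply the universal property to $x_j\mapsto\lambda_j+e_j$, and put $F_0=\varphi^{-1}(R)$. We call $\varphi(f)$ the *expansion* of $f\in F_0$. If its constant term is nonzero, then $f^{-1}\in F_0$. We write $f\equiv h$ if $f\in F_0$ and the expansion of $f$ agrees with $h$ in degrees $0$ and $1$.

**Lemma 2.1.1.**

*i) The sequence $x_1,\dots,x_n$ is independent, and $y_k\equiv\lambda_k+e_k$. The same holds if the $x_j$, $\lambda_j$, $e_j$ are reordered simultaneously.*

*ii) If the expansions of $f_1,\dots,f_n\in F_0$ have linearly independent linear parts, then $f_1,\dots,f_n$ freely generate a free $K$-algebra.*

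*Proof.* i) Use induction on $k$. By (1.2) for $V_{k-1}$, the element $\delta_k$ lies in $F_0$ and has constant term $\prod_{j<k}(\lambda_k-\lambda_j)\ne0$. So it is invertible in $F_0$, and $y_k$ has the expansion $\lambda_k+\varphi(\delta_k)e_k\varphi(\delta_k)^{-1}$, which begins with $\lambda_k+e_k$. The argument applies to any ordering.

ii) Rewrite a nonzero polynomial relation, over $L$, in terms of the series $\varphi(f_j)$ with their constant terms removed. Its lowest homogeneous component is a nonzero relation among the linear parts. This is impossible, since they differ from $e_1,\dots,e_n$ by an invertible linear substitution. $\square$

**II.1.2. Statement.** By the uniqueness in Theorem 1.1.1, the polynomial $V_k(t)$ is symmetric in $x_1,\dots,x_k$. So $\Lambda_1,\dots,\Lambda_n$ are $S_n$-invariant.

Let $K\langle Y\rangle$ be the free algebra on letters $Y_1,\dots,Y_n$. For $P\in K\langle Y\rangle$ write $P(y)=P(y_1,\dots,y_n)$, and let $P[w]$ be the coefficient of a word $w$ in $P$.

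**Theorem 2.1.2** (Main Theorem). *If $P(y)$ is symmetric in $x_1,\dots,x_n$, then $P(y)=Q(\Lambda_1,\dots,\Lambda_n)$ for a unique noncommutative polynomial $Q$ over $K$.*

We deduce it from the following statement, which is proved in §2.2. Let $s_i$ be the transposition of $x_i$ and $x_{i+1}$.

**Proposition 2.1.3.** *Suppose that $s_i$ fixes $P(y)$. Let $u,v$ be words, possibly empty, such that $u$ does not end with $Y_{i+1}$ and $v$ does not begin with $Y_i$. Then*

$$P[uY_iv]=P[uY_{i+1}v].$$

**II.1.3. Proof of Theorem 2.1.2.** By Lemma 2.1.1 the map $P\mapsto P(y)$ is injective, so we may regard the $\Lambda_k$ as elements of $K\langle Y\rangle$. Order words first by length and then lexicographically, with $Y_1>Y_2>\dots>Y_n$. This is a well-ordering compatible with multiplication. The leading (largest) word of $\Lambda_k$ is $Y_kY_{k-1}\cdots Y_1$.

Let $P\neq0$ have leading word $w$. We claim that each letter $Y_{i+1}$ of $w$ is immediately followed by $Y_i$. If not, write $w=uY_{i+1}v$ at the first place where this fails. Then $v$ does not begin with $Y_i$. Also $u$ does not end with $Y_{i+1}$, since that would be an earlier failure. By Proposition 2.1.3 the larger word $uY_iv$ occurs in $P$, a contradiction.

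Hence $w$ is a product of words $Y_k\cdots Y_1$, and so it is the leading word of some $\Lambda_{k_1}\cdots\Lambda_{k_r}$. The polynomial $P-P[w]\Lambda_{k_1}\cdots\Lambda_{k_r}$ is again symmetric, and it is zero or has a smaller leading word. Induction gives $Q$. It is unique because distinct products of the $\Lambda_k$ have distinct leading words. $\square$

### §2.2 The action of one transposition

**II.2.1. New variables.** Fix $i$, and write $f'$ for $s_i(f)$.

**Lemma 2.2.1.** *We have $y_j'=y_j$ for $j\ne i,i+1$. There are $g,d\in F$ such that*

$$y_i=gd,\qquad y_{i+1}=dg+d,\qquad y_i'=gd+d,\qquad y_{i+1}'=dg,\tag{2.1}$$

*and such that $g$, $d$ and the $y_j$ with $j\ne i,i+1$ freely generate a free $K$-algebra.*

*Proof.* For $k\ne i$ we have $V_k'=V_k$. Cancelling right factors in (1.2) gives the first assertion, and also

$$(t-y'_{i+1})(t-y'_i)=(t-y_{i+1})(t-y_i).$$

Put $d=y_i'-y_i$. The coefficients of $t$ give $y_{i+1}=y_{i+1}'+d$. The constant terms then give $y'_{i+1}(y_i+d)=(y'_{i+1}+d)y_i$, that is,

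$$y'_{i+1}\,d=d\,y_i.\tag{2.2}$$

In II.1.1 choose $\lambda_i=0$ and $\lambda_{i+1}=1$. Lemma 2.1.1 i) gives $y_i\equiv e_i$ and $y_i'\equiv1+e_{i+1}$. So $d$ is invertible in $F_0$. Put $g=y_id^{-1}$; then (2.1) follows from (2.2). Finally,

$$g\equiv e_i,\qquad d\equiv1+e_{i+1}-e_i,\qquad y_j\equiv\lambda_j+e_j\quad(j\ne i,i+1),$$

so Lemma 2.1.1 ii) applies. $\square$

**II.2.2. Proof of Proposition 2.1.3.** Write $A=Y_i$ and $B=Y_{i+1}$. Call the words $gd$, $dg$ and $y_j$ ($j\ne i,i+1$) *blocks*. For a word $w$ in $Y_1,\dots,Y_n$, let $\bar w$ be the product of blocks obtained by substituting $A\mapsto gd$, $B\mapsto dg$, and $Y_j\mapsto y_j$ for the other letters.

By Lemma 2.2.1, the equality $P(y)=P(y')$ is an identity in a free algebra. We compare the coefficients of the monomial

$$M=\bar u\,d\,\bar v.$$

By (2.1), on each side the contributions to this coefficient correspond to the ways of cutting $M$ into blocks and single letters $d$. A single $d$ comes from the letter $B$ in $P(y)$, and from the letter $A$ in $P(y')$. So the cutting $\bar u\,|\,d\,|\,\bar v$ contributes $P[uBv]$ on the left and $P[uAv]$ on the right. It remains to show that there is no other cutting.

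The letter $d$ occurs in $M$ once more than $g$, so every cutting has exactly one single $d$. Suppose that there are two different cuttings,

$$\bar u_1\,d\,\bar v_1=\bar u_2\,d\,\bar v_2,$$

where $\bar u_1$ is not longer than $\bar u_2$. A block is determined by its first letter, and also by its last letter. Hence $u_2=u_1q$ and $v_1=pv_2$ for nonempty words $p,q$ with $d\bar p=\bar qd$.

This equation forces $q$ to begin with $B$, and then $p$ to begin with $A$. Cancelling $dg$ on the left and repeating, we get $q=B^r$ and $p=A^r$ with $r\ge1$. Thus $v_1$ begins with $A$ and $u_2$ ends with $B$. By the assumption on $u$ and $v$, neither of the two cuttings can be $\bar u\,|\,d\,|\,\bar v$. So that cutting is the only one. $\square$

This completes the proof of Theorem 2.1.2.

**Example.** Let $n=2$, so that $d=x_2-x_1$ and $g=x_1d^{-1}$. Let $P$ be homogeneous of degree two, with $P(y)$ symmetric. The monomial $gdd$ gives $P[AA]=P[AB]$, and $ddg$ gives $P[AB]=P[BB]$. So $P(y)$ is a linear combination of $y_2y_1=\Lambda_2$ and $y_1^2+y_1y_2+y_2^2=\Lambda_1^2-\Lambda_2$.

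**II.2.3. A weaker hypothesis.** The same variables show that it is enough for the permuted functions to remain polynomials. The corresponding result for $Q_n$ is in [GRW].

**Corollary 2.2.2.** *If $s_i(P(y))$ is a polynomial in $y_1,\dots,y_n$ for each $i$, then $P(y)$ is a polynomial in $\Lambda_1,\dots,\Lambda_n$.*

*Proof.* Fix $i$, and let $P(y')=N(y)$ with $N\in K\langle Y\rangle$. A monomial $\bar w$ contains $d$ and $g$ equally often, so its only cutting is the one into the blocks of $w$. Comparing its coefficients gives $P[w]=N[w]$. Hence $P=N$, each $s_i$ fixes $P(y)$, and Theorem 2.1.2 applies. $\square$

## References

[C] P. M. Cohn, *Skew Fields: Theory of General Division Rings*, Cambridge Univ. Press, 1995.

[DL] J. Delenclos and A. Leroy, *Noncommutative symmetric functions and W-polynomials*, arXiv:math/0606614.

[GGRW] I. Gelfand, S. Gelfand, V. Retakh, and R. L. Wilson, *Quasideterminants*, Advances in Math. **193** (2005), 56–141.

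[GKLLRT] I. Gelfand, D. Krob, A. Lascoux, B. Leclerc, V. Retakh, and J.-Y. Thibon, *Noncommutative symmetric functions*, Advances in Math. **112** (1995), 218–348.

[GR1] I. Gelfand and V. Retakh, *Noncommutative Vieta theorem and symmetric functions*, in The Gelfand Mathematical Seminars 1993–1995, Birkhäuser, 1996, 93–100.

[GR2] I. Gelfand and V. Retakh, *Quasideterminants, I*, arXiv:q-alg/9705026.

[GRW] I. Gelfand, V. Retakh, and R. L. Wilson, *Quadratic linear algebras associated with factorizations of noncommutative polynomials and noncommutative differential polynomials*, Selecta Math. (N.S.) **7** (2001), 493–523.

[LL] T. Y. Lam and A. Leroy, *Vandermonde and Wronskian matrices over division rings*, J. Algebra **119** (1988), 308–336.

[We] J. H. M. Wedderburn, *On division algebras*, Trans. Amer. Math. Soc. **22** (1921), 129–135.

[Wi] R. L. Wilson, *Invariant polynomials in the free skew field*, Selecta Math. (N.S.) **7** (2001), 565–586.
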